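\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}

\title{Entropy of self-avoiding surfaces with fixed topology\\ and removal of handles by block insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of closed self-avoiding surfaces of area $n$ in the simple cubic lattice is expected to grow at an exponential rate that depends neither on their genus nor on how they are knotted. We prove this, with no confinement imposed. Every isotopy class of lattice surfaces has the growth constant of spheres, and so does the set of all surfaces of genus $o(n)$. The same is true in the presence of a bending energy. For the upper bound, we cut a surface along planes, insert blocks that simplify the pieces, and count the simplified pieces by gluing mirror images into spheres. The lower bound follows by concatenation. As an application, the free energy of vesicles with a handle fugacity is continuous at zero fugacity.
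\end{abstract}

\section{Introduction}

Closed surfaces made of plaquettes of the simple cubic lattice are used to model vesicles and interfaces, much as lattice polygons are used to model ring polymers. Let $s_n(g)$ be the number of closed self-avoiding surfaces with area $n$ and genus $g$, up to translation. The area is always even, and all limits in $n$ are taken through even values. Durhuus, Fr\"ohlich and J\'onsson~\cite{DFJ} showed by concatenation that spheres have an exponential growth constant
\[
\beta=\lim_{n\to\infty}s_n(0)^{1/n}.
\]
Concatenation has since been applied to other classes of lattice surfaces~\cite{JvRW,KP}.

The effect of topology on this model has been studied mainly by scaling arguments and simulation~\cite{BMS,Stella}. In related models, a fixed amount of topology changes only the power-law correction to the count. This is a theorem for maps of fixed genus~\cite{BC} and for lattice animals with a fixed number of cycles~\cite{SW}. For lattice polygons of fixed knot-type it is the Knot Entropy Conjecture~\cite{OTJW}. Dotsenko et al.~\cite{Dot} tested it for the self-avoiding surfaces that bound clusters in the three-dimensional Ising model. In that differently weighted ensemble they found an exponential rate that is independent of the genus, and an exponent that is approximately linear in the genus. For uniformly weighted surfaces the corresponding statement is the following.

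\begin{conj}[Genus entropy]\label{conj}
For every $g\ge0$ there are constants $B_g,\theta_g,\beta_g$ with
\[
s_n(g)=B_g\,n^{\theta_g}\beta_g^{\,n}(1+o(1)),\qquad n\to\infty,
\]
where (a) the \textbf{exponential growth constant} $\beta_g$ equals $\beta$, and (b) the \textbf{power-law exponent} $\theta_g$ is linear in $g$.
\end{conj}

To our knowledge, even the existence of $\lim s_n(g)^{1/n}$ has been open for every $g\geq1$. The natural approach is to cut each handle and cap the two ends, but the caps can be too large. A square picture frame whose dimensions are all of order $\sqrt n$ has no compressing disc of area $o(n)$. In general, other sheets of the surface also stand in the way of a cap.

Our main result establishes the exponential growth asserted in part~(a). We write $s_n(\le g)=\sum_{h\le g}s_n(h)$, and $s_n(\cT)$ for the number of surfaces of area $n$ in an ambient isotopy class $\cT$.

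\begin{thm}\label{main}
There is a constant $C$ such that, for all $g\geq0$ and $n\ge2(g+1)$,
\begin{equation}\label{upper}
s_n(\le g)\le\beta^n\exp\left(\frac{Cn}{\big(\log\frac n{g+1}\big)^{1/4}}\right).
\end{equation}
For every isotopy class $\cT$ that contains a lattice surface, there are a constant $c_\cT>0$ and an even integer $d_\cT$ such that
\begin{equation}\label{lower}
s_n(\cT)\ge c_\cT\,s_{n-d_\cT}(0).
\end{equation}
Consequently, for every such $\cT$ and every $g$,
\begin{equation}\label{limit}
\lim_{n\to\infty}s_n(\cT)^{1/n}=\lim_{n\to\infty}s_n(g)^{1/n}=\beta .
\end{equation}
\end{thm}

Thus tori of any knot-type have the same entropy per plaquette as spheres. We prove Theorem~\ref{main} for general local weights, which include a bending energy of any strength. We do not prove the power-law form in Conjecture~\ref{conj}, or part~(b).

The new part of the theorem is the upper bound. Its strategy comes from Beaton, Ishihara, Atapour, Eng, Vazquez, Shimokawa and Soteros~\cite{Beaton}, who proved the Knot Entropy Conjecture, up to constant factors, in the $2\times1$ lattice tube. They make the topology of a polygon trivial by inserting blocks at suitable sections. The original polygon survives outside the inserted blocks, so its class can be counted against the trivial class. They also split polygons at sections and close off the parts with added edges.

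We apply these operations to surfaces. In a tube the sections have bounded size, whereas ours do not, and two further ingredients are needed. First, we find a scale at which the section curves that are too large to cap are few in number. An Euler characteristic count then shows that, after the insertions, few pieces are more complicated than a disc or an annulus. Second, we never cap the large curves of these simple pieces individually. We glue each piece to the mirror image of another piece with the same boundary. This use of reflections goes back to Hammersley and Welsh~\cite{HW}, and resembles a chessboard estimate~\cite{FILS}.

Section~\ref{sec:back} contains the definitions. The two parts of the upper bound are in Sections~\ref{sec:insert} and~\ref{sec:count}, and the lower bound is in Section~\ref{sec:lower}. Theorem~\ref{main} is assembled in Section~\ref{sec:proof}. Section~\ref{sec:cons} gives consequences, and Section~\ref{sec:disc} discusses what remains open.

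\section{Background and definitions}\label{sec:back}

We first define the weighted model. We then introduce the pieces into which surfaces will be cut, and a measure of their complexity.

\subsection{Lattice surfaces and weights}

A \emph{plaquette} is a unit square with vertices in $\Z^3$. A \emph{lattice surface} is a finite union of plaquettes that is a connected closed $2$-manifold. In particular, two sheets may not touch, even at a vertex. A lattice surface bounds a finite union of unit cubes, so it is orientable and has even area. A \emph{sphere} is a lattice surface of genus $0$. We write $A(S)$ for the area of $S$, and $|\Gamma|$ for the length of a system of curves $\Gamma$.

The \emph{shape} of a surface at a vertex $v$ is the set of its plaquettes that contain $v$, translated by $-v$. Fix a positive function $\phi$ on the finitely many shapes, invariant under reflection in the coordinate planes. The \emph{weight} of $S$ is
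\[
W(S)=\prod_{v\in S\cap\Z^3}\phi(\text{shape of $S$ at $v$}),
\]
and the weight of a family is the sum of the weights of its members. For example, to give a factor $\kappa$ to each edge along which the surface bends, assign $\kappa^{1/2}$ to each end of that edge.

From now on $s_n(g)$, $s_n(\le g)$ and $s_n(\cT)$ denote total weights of translation classes. The case $\phi\equiv1$ gives the counts in the Introduction. The letter $C$, which may change from line to line, and all implied constants depend only on $\phi$.

Each vertex of $S$ accounts for area at least $3/4$, namely the quarter-plaquettes around it. Hence
\begin{equation}\label{wt}
|\log W(S)|=O(A(S)),
\end{equation}
and the same holds for the part of $S$ in any union of unit cubes centred at lattice vertices. The number of connected unions of $n$ plaquettes, up to translation, is at most exponential in $n$. Therefore $s_n(\le g)\le e^{O(n)}$ uniformly in $g$.

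The next result is due to~\cite{DFJ} when $\phi\equiv1$. We include the short proof in Section~\ref{sec:lower}.

\begin{prop}\label{beta}
The limit $\beta=\lim s_n(0)^{1/n}$ exists, $0<\beta<\infty$, and $s_n(0)\le C\beta^n$ for all $n$.
\end{prop}

\subsection{Boxes, sections and blocks}

A \emph{box} is a product of three closed intervals, each of which is $\R$ or is bounded with endpoints in $\frac12+\Z$. Its faces perpendicular to the $x$-axis are the \emph{$x$-faces}, left and right. Its other faces are \emph{side faces}. A \emph{cutting plane} is a plane on which one coordinate has a fixed value in $\frac12+\Z$.

A \emph{block} in a box $R$ is a set $S=P\cap R$, where $P$ is a finite union of plaquettes, such that $S$ is a compact surface with $\partial S=S\cap\partial R$. A block may be disconnected or empty. Its weight is defined as above. Its intersection with a cutting plane, in particular with a face of $R$, is a \emph{section}. We use the following elementary facts throughout.

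\begin{enumerate}
\item[(F1)] At distance less than $1/2$ from a cutting plane, a block is the product of its section with an interval. The section is a disjoint union of simple closed curves and arcs. The lengths of the sections in all parallel cutting planes through the interior of $R$ sum to at most $A(S)$.
\item[(F2)] Suppose two boxes lie on opposite sides of a common face, and contain blocks with the same section on that face. Then the union of the blocks is a block. Areas add and weights multiply.
\item[(F3)] Reflection in a cutting plane takes blocks to blocks, and preserves area and weight.
\item[(F4)] A union of $V$ unit cubes centred at lattice vertices meets $O(V)$ plaquettes, and contains plaquette area at most $3V$.
\end{enumerate}

A box of volume $V$ contains at most $V$ lattice translates of a given sphere. By Proposition~\ref{beta}, a family $\mathcal S$ of spheres of area $n$ lying in that box satisfies
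\begin{equation}\label{inbox}
W(\mathcal S)\le CV\beta^n .
\end{equation}

\subsection{Clean blocks and their excess}

Let $R$ be bounded in the $x$-direction, and consider a section perpendicular to the $y$- or $z$-axis. An arc of this section is \emph{turning} if both its ends lie on the same $x$-face, and \emph{crossing} if it joins the two $x$-faces. A \emph{rung} is a crossing arc on a side face that is a straight segment. A block is \emph{clean} if its sections on the side faces consist only of rungs. A rung on a face $y=\text{const}$ has an integer $z$-coordinate, so it misses every cutting plane $z=\text{const}$.

Let $Q$ be a connected clean block with genus $p$, with $b$ boundary circles and with $c$ rungs. Let $\nu\in\{0,1,2\}$ be the number of $x$-faces that $Q$ misses. The \emph{excess} of $Q$ is
\begin{equation}\label{excess}
e(Q)=-\chi(Q)+\frac c2+\nu=2p+b-2+\frac c2+\nu .
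\end{equation}

\begin{lem}\label{types}
The excess is a non-negative integer. If $e(Q)>0$ then $b\le3e(Q)$. If $e(Q)=0$ then $Q$ is one of the following:
\begin{enumerate}
\item[(i)] a sphere;
\item[(ii)] a disc whose boundary lies in one $x$-face;
\item[(iii)] an annulus with one boundary circle in each $x$-face;
\item[(iv)] a disc with exactly two rungs.
\end{enumerate}
\end{lem}

\begin{proof}
Each boundary circle contains an even number of rungs. If $\nu=2$ then $b=c=0$ and $e=2p$. If $\nu=1$ then $c=0$, $b\ge1$ and $e=2p+(b-1)$. If $\nu=c=0$ then $b\ge2$ and $e=2p+(b-2)$. If $c\ge2$ then $\nu=0$ and $e=2p+(b-1)+(c/2-1)$. The four cases give the four types, and $b\le e+2$ in each of them.
\end{proof}

\section{Upper bound: Simplifying a surface by block insertions}\label{sec:insert}

In this section we cut a surface into cells and insert blocks at the cuts. The insertions add little area and leave pieces of small total excess.

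Given positive integers $K$ and $t$, put
\[
\ell=Kt,\qquad L=K^2t,\qquad \ell_1=\ell+2t .
\]
The planes $x\in\frac12+\ell\Z$, $y\in\frac12+L\Z$ and $z\in\frac12+L\Z$ divide space into boxes, which we call \emph{cells}. For a cell $B$, let $B^+$ be obtained by moving each $x$-face outward by $t$ and each side face outward by $2\ell_1$. If $K\ge8$ then $\ell_1\le2\ell$, and every side of $B^+$ is at most $2L$. Blocks associated with different cells are always regarded as separate objects, although the boxes $B^+$ overlap.

\begin{thm}\label{insert}
Let $K\ge44$, and let $\Sigma$ be a lattice surface of area $n$ and genus at most $g$. There is a power of two $t$, with $2^{K^4}\le t<2^{2K^4}$, for which the following holds after a lattice translation of $\Sigma$. For each cell $B$ there is a clean block $T_B$ in $B^+$ with
\[
T_B\cap B=\Sigma\cap B .
\]
Taken together, these blocks have
\begin{enumerate}
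\item[(i)] added area $\sum_BA(T_B\setminus B)\le76n/K$;
\item[(ii)] boundary length $O(n/K)$;
\item[(iii)] at most $1+7n/\ell$ components;
\item[(iv)] total genus at most $g$, and total excess at most $2g+12n/(KL^2)$.
\end{enumerate}
\end{thm}

The bound on the excess is the essential one. We will see in Section~\ref{sec:count} that a unit of excess costs $O(L^2)$ in entropy when the piece has genus zero. The proof of Theorem~\ref{insert} uses two kinds of inserted block, which we construct first.

\subsection{Caps and folds}

Let $S$ be a block in a box $R$ that is bounded in the $x$-direction. Let $F$ be a face of $R$, let $\Gamma=S\cap F$, and let $R'$ be obtained by moving $F$ outward by a positive integer $w$. We consider two settings.
\begin{enumerate}
\item[(a)] $F$ is an $x$-face and $R$ has no side faces. A component of $\Gamma$ is \emph{removable} if its diameter in the maximum norm is at most $w$.
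\item[(b)] $F$ is a side face, $\Gamma$ meets no other side face, and $w$ is the width of $R$ in the $x$-direction. A component of $\Gamma$ is \emph{removable} if it is closed or turning.
\end{enumerate}

\begin{lem}[Caps]\label{caps}
In either setting there is a block $S'$ in $R'$ with $S'\cap R=S$ and $A(S'\setminus S)\le2w|\Gamma|$. It is obtained by extending each non-removable component of $\Gamma$ as a product to the new face, and attaching a disc along each removable component. For a turning arc, the rest of the boundary of this disc lies in the $x$-face that contains the ends of the arc.
\end{lem}

\begin{proof}
A removable component $\gamma$ bounds a disc $D_\gamma\subset F$, together with a segment of an $x$-face if $\gamma$ is turning. In setting~(a), let $h(\gamma)$ be the diameter of $D_\gamma$. In setting~(b), let it be the extent of $D_\gamma$ in the $x$-direction, rounded up to an integer. In both settings $1\le h(\gamma)\le w$.

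Suppose another component $\gamma'$ meets $D_\gamma$. Then $\gamma'\subset D_\gamma\setminus\gamma$. The extreme values of a coordinate on $D_\gamma$ are integers and are attained only on $\gamma$, except possibly along the $x$-face when $\gamma$ is turning. It follows that $\gamma'$ is removable, $D_{\gamma'}\subset D_\gamma$ and $h(\gamma')<h(\gamma)$.

Extend each non-removable component perpendicularly to $F$ through a distance $w$. Extend each removable $\gamma$ through a distance $h(\gamma)-\frac12$, which brings it to a lattice plane, and close it there with a translate of $D_\gamma$. Everything nested inside $D_\gamma$ is closed off at a smaller distance, so the added pieces are pairwise disjoint. The result is a block.

The extensions have total area at most $w|\Gamma|$. The disc $D_\gamma$ has extent at most $w$ in the $y$-direction in setting~(a), and in the $x$-direction in setting~(b). Every line in that direction which meets $D_\gamma$ also meets $\gamma$. Hence $A(D_\gamma)\le w|\gamma|$.
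\end{proof}

The second insertion turns crossing arcs into rungs, by folding them onto the left face.

\begin{lem}[Folds]\label{folds}
In setting~(b), suppose that $\Gamma$ consists of crossing arcs. There is a block $S'$ in $R'$ with $S'\cap R=S$ and $A(S'\setminus S)\le2w|\Gamma|$. It is obtained by attaching a disc along each arc of $\Gamma$. The rest of the boundary of each disc consists of an arc in the left face, a rung in the new face, and an arc in the right face.
\end{lem}

\begin{proof}
Say that $F$ is perpendicular to the $y$-axis. Let $\xi$ be the distance from the plane of the left face, and let $\eta$ be the outward distance from $F$. Regard $\Gamma$ as a subset of the $(\xi,z)$-plane. For each arc $\alpha$ of $\Gamma$ add the set
\[
E_\alpha=\{(\xi,\eta,z):\ 0\le\xi,\eta\le w,\ (\max(\xi,\eta),z)\in\alpha\}.
\]
These sets are pairwise disjoint. Lattice planes correspond to half-integer values of $\xi$ and $\eta$. For a half-integer $a$, the curve $\max(\xi,\eta)=a$ is an L-shaped path along lattice lines. So each edge or half-edge of $\alpha$ contributes an L-shaped band of plaquettes, truncated by the faces. The area of this band is at most $2w$ times the length of the edge or half-edge.

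The fibre of $E_\alpha$ over a point of $\alpha$ is an arc, except over the left endpoint, where it is a point. Hence $E_\alpha$ is a disc. Its boundary consists of $\alpha$ (at $\eta=0$), a copy of $\alpha$ in the left face (at $\xi=0$), and the fibre over the right endpoint. That fibre is the union of a rung (at $\eta=w$) and a segment in the right face (at $\xi=w$).
\end{proof}

In both lemmas, the added pieces miss the side faces adjacent to $F$.

\subsection{The effect on the excess}

\begin{lem}\label{mono}
Let $S$ be a clean block. Cut it along cutting planes, all perpendicular to the $y$-axis or all perpendicular to the $z$-axis, whose sections miss the side faces. At each new face apply Lemma~\ref{caps} and then Lemma~\ref{folds}. The resulting blocks are clean. Their total genus and total excess are at most those of $S$. The number of components increases by at most the number of components of the sections.
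\end{lem}

\begin{proof}
Cleanness follows from the two lemmas. The formula~\eqref{excess} makes sense for an abstract surface whose boundary is divided into left parts, right parts and rungs. Up to homeomorphisms that respect this division, the new blocks arise from $S$ by one operation for each component of a section. Each operation replaces one connected surface by one or two, and does not increase the total genus. We check the change in the total of $-\chi+c/2+\nu$.

\emph{Closed curve.} We cut along the curve and cap both copies. Then $\chi$ increases by $2$ and $c$ is unchanged. An $x$-face met by the original surface is met by at least one of its parts, so each face contributes at most $1$ to the increase in $\nu$.

\emph{Turning arc.} We cut along the arc, and count both copies as lying in the $x$-face that contains its ends. Then $\chi$ increases by $1$ and $c$ is unchanged. Every resulting part meets that face, so $\nu$ increases by at most $1$.

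\emph{Crossing arc.} We cut along the arc and count both copies as rungs. Then $\chi$ increases by $1$ and $c$ increases by $2$, while $\nu=0$ before and after.

In no case does the total excess increase.
\end{proof}

\subsection{Choice of scale and the three cuts}

\begin{proof}[Proof of Theorem~\ref{insert}]
Consider all components of the sections of $\Sigma$ by cutting planes $x=\text{const}$. By (F1), their lengths sum to at most $n$. Let $N(t)$ be the number of these curves with diameter greater than $t$. The powers of two that are smaller than the diameter of a curve sum to less than twice its length. Therefore
\[
\sum_{j\ge0}2^jN(2^j)\le2n .
\]
We may thus choose $t=2^j$, with $K^4\le j<2K^4$, such that $tN(t)\le2n/K^4$. Call a curve \emph{large} if its diameter exceeds $t$.

\emph{The cut in the $x$-direction.} There are $\ell$ families of cutting planes $x=\text{const}$ with spacing $\ell$. By Markov's inequality, one family has sections of total length at most $3n/\ell$ and contains at most
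\[
\frac{3N(t)}\ell\le\frac{6n}{K^4t\ell}=\frac{6n}{KL^2}
\]
large curves. Cut $\Sigma$ along this family. At both faces of each slab, apply Lemma~\ref{caps} in setting~(a) with $w=t$. This adds area at most $2\cdot2t\cdot3n/\ell=12n/K$.

We obtain blocks in slabs of width $\ell_1$. They are clean, since the slabs have no side faces. Their total genus is at most $g$, and they have two boundary circles for each large curve that was cut. As $c=0$ and $\nu\le2$, formula~\eqref{excess} gives $e\le2p+b$ for each component. The total excess is therefore at most $2g+12n/(KL^2)$.

\emph{The cut in the $y$-direction.} The total area is now at most $2n$. By (F1), some family of cutting planes $y=\text{const}$ with spacing $L$ has sections of total length at most $2n/L$, summed over all the slabs. Cut along this family. At each new face apply Lemma~\ref{caps} in setting~(b) and then Lemma~\ref{folds}, both with $w=\ell_1$. This moves the face outward by $2\ell_1$. The added area is at most $2\cdot4\ell_1\cdot2n/L\le32n/K$.

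\emph{The cut in the $z$-direction.} The total area is at most $n+44n/K\le2n$. Choose a family of cutting planes $z=\text{const}$ in the same way. These planes miss the rungs made in the previous step, so we are again in setting~(b). Repeat the cuts and insertions, adding area at most $32n/K$.

Translate $\Sigma$ so that the three families are the planes that define the cells. We now have a clean block $T_B$ in each $B^+$. All insertions were made outside $B$, so $T_B\cap B=\Sigma\cap B$. Summing the added areas gives~(i).

The part of $T_B$ within distance $1/2$ of a face of $B^+$ is a product and lies outside $B$. Hence each of the six faces carries boundary length at most $2A(T_B\setminus B)$, which gives~(ii).

Every component of a section has length at least $1$. So at most $3n/\ell+4n/L\le7n/\ell$ curves and arcs were cut, which gives~(iii). Finally, (iv) follows from the first step and Lemma~\ref{mono}.
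\end{proof}

\section{Upper bound: Counting blocks by reflection}\label{sec:count}

We now compare clean blocks with spheres. Let $L\ge2$ be an integer, and let $R$ be a box whose sides are at most $2L$. For a connected clean block $Q$ in $R$ with genus $p(Q)$, define
\begin{equation}\label{rho}
\rho(Q)=|\partial Q|+L^2e(Q)+L^3p(Q)+\log L .
\end{equation}

\begin{thm}\label{count}
For every $\omega>0$ there is a constant $C_1$, independent of $L$ and $R$, such that
\[
\sum_QW(Q)\,\beta^{-A(Q)}e^{-C_1\rho(Q)}\le\omega ,
\]
where the sum is over all non-empty connected clean blocks in $R$.
\end{thm}

Blocks of excess zero may carry most of the area of a surface, and capping each of them could add a comparable area. We handle them by reflection in Section~\ref{sec:zero}. The remaining blocks are treated in Section~\ref{sec:pos}.

\subsection{Blocks of excess zero}\label{sec:zero}

\begin{lem}\label{annuli}
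Let $\cQ$ be a family of blocks in an arbitrary bounded box, all with area $A$ and with the same boundary. Suppose each is an annulus with one boundary circle in each $x$-face. Then $W(\cQ)\le\beta^A$.
\end{lem}

\begin{proof}
Let $M$ be even. Form a row of $M$ boxes in the $x$-direction, each the mirror image of the previous one in their common face. Choose $Q_1,\dots,Q_M\in\cQ$ independently, and place the corresponding image of $Q_i$ in the $i$th box. The sections agree on each common face, so by (F2) and (F3) the union is an annulus. Extend its two boundary circles outward by $1/2$ and close them with planar discs.

The result is a sphere of area $MA+a$ and weight $a'\prod_iW(Q_i)$. Here $a$ and $a'>0$ depend only on the common boundary. The sphere determines the $Q_i$, and it lies in a fixed box whose volume is at most linear in $M$. By~\eqref{inbox},
\[
W(\cQ)^M\le a''M\beta^{MA},
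\]
with $a''$ independent of $M$. Take $M$th roots and let $M\to\infty$.
\end{proof}

\begin{lem}\label{zero}
Let $\cQ$ be a family of connected clean blocks in $R$ of excess zero, all with area $A$ and with the same boundary. Then $W(\cQ)\le CL^3\beta^A$.
\end{lem}

\begin{proof}
The boundary determines which type in Lemma~\ref{types} occurs. Type~(i) is covered by~\eqref{inbox}, and type~(iii) by Lemma~\ref{annuli}. For type~(ii), glue one member of $\cQ$ to the mirror image of another along their boundary. This gives a sphere, so $W(\cQ)^2\le CL^3\beta^{2A}$ by~\eqref{inbox}.

For type~(iv), let $F$ and $F'$ be the side faces containing the two rungs. The discs meet the side faces only in these rungs. We build annuli from independently chosen members of $\cQ$, placed in mirror images of $R$.

If $F=F'$, use $R$ and its mirror image in $F$. If $F$ and $F'$ are adjacent, use the four images of $R$ around their common edge. In either case $k$ discs are joined cyclically along rungs, with $k=2$ or $k=4$. They form an annulus with one boundary circle in each $x$-face of the larger box. Lemma~\ref{annuli} gives $W(\cQ)^k\le\beta^{kA}$.

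Suppose that $F$ and $F'$ are opposite, say perpendicular to the $y$-axis. Let $M$ be even, and form a row of $M$ successive mirror images of $R$ in the $y$-direction. Reflect this row in one of its faces $z=\text{const}$ to get a second row. Fill all $2M$ boxes with images of members of $\cQ$. This produces two disjoint long discs, each with a rung at either end.

At each end, the two rungs project to points $(y_0,z_1)$ and $(y_0,z_2)$, with $z_1$ and $z_2$ integers. Join these points by the path that goes outward by $1/2$, runs parallel to the $z$-axis, and returns. Add the product of this path with the $x$-interval of $R$. We obtain an annulus to which Lemma~\ref{annuli} applies. The area and weight of the two connecting strips do not depend on $M$ or on the chosen discs. Hence $W(\cQ)^{2M}\le a\beta^{2MA}$ with $a$ independent of $M$. Letting $M\to\infty$ gives $W(\cQ)\le\beta^A$.
\end{proof}

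\subsection{Blocks of positive excess}\label{sec:pos}

\begin{lem}\label{shell}
Let $1\le b\le L$. The connected blocks in $R$ with genus zero, area $A$ and $b$ boundary circles have total weight at most $\beta^Ae^{CbL^2}$.
\end{lem}

\begin{proof}
Let $Q$ be such a block, and choose a corner of $R$. No corner lies on $Q$. Each boundary circle bounds a unique disc in $\partial R$ that avoids the chosen corner, and any two of these discs are nested or disjoint. Number the circles $\gamma_1,\dots,\gamma_b$ and their discs $D_1,\dots,D_b$ so that $D_i\subset D_j$ implies $i\le j$.

Let $R_r$ be obtained by moving every face of $R$ outward by $r$, and let $\pi:\R^3\to R$ be the nearest-point map. The set $\pi^{-1}(Q)$ is a union of plaquettes. It continues $Q$ perpendicularly through each face, and contains a quarter-plane at each point where $Q$ meets an edge of $R$. For $r>0$, the set $\pi^{-1}(\gamma_i)\cap R_r$ is an annulus. Its outer circle bounds the disc $\pi^{-1}(D_i)\cap\partial R_r$.

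Attach this annulus and this disc to $Q$ with $r=i-\frac12$, for each $i$. For this value of $r$, the faces of $R_r$ lie in lattice planes, so the disc is a union of plaquettes. The $i$th disc misses the $j$th annulus when $j<i$, since that annulus ends on a smaller shell. It also misses it when $j>i$, since $\gamma_j$ is then disjoint from $D_i$. We obtain a sphere $\widehat Q\subset R_b$ with $\widehat Q\cap R=Q$.

The sides of $R_b$ are at most $4L$, so $R_b\setminus R$ has volume at most $96bL^2$. By (F4) and~\eqref{wt},
\[
A\le A(\widehat Q)\le A+288bL^2,\qquad W(Q)\le W(\widehat Q)\,e^{O(bL^2)} .
\]
The map $Q\mapsto\widehat Q$ is injective. Sum~\eqref{inbox} over the possible values of $A(\widehat Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The area of a block in $R$ is a multiple of $1/4$ and is $O(L^3)$, so it takes $O(L^3)$ values. We divide the sum into three parts and take $C_1$ large. The implied constants below do not depend on $C_1$.

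\emph{Excess zero.} The lattice planes cut out on $\partial R$ a $4$-regular graph with $O(L^2)$ vertices and edges of length $1$. By Lemma~\ref{types}, $\partial Q$ consists of at most two closed paths in this graph. So there are $O(L^48^\lambda)$ possible boundaries of length $\lambda$. By Lemma~\ref{zero}, these blocks contribute
\[
O(L^3)\cdot O(L^3)\cdot O(L^4)\sum_{\lambda\ge0}8^\lambda e^{-C_1\lambda}\,L^{-C_1}=O(L^{10-C_1}).
\]

\emph{Positive excess, genus zero and $b\le L$.} Here $b\ge1$ and $e(Q)\ge b/3$. By Lemma~\ref{shell}, these blocks contribute at most
\[
O(L^3)\sum_{b\ge1}e^{(C-C_1/3)bL^2}L^{-C_1}=O(L^{3-C_1}).
\]

\emph{All other blocks.} These have $p\ge1$, or else have $b>L$ and $e(Q)\ge b/3$. In both cases $\rho(Q)\ge L^3/3+\log L$. By (F4) there are $e^{O(L^3)}$ blocks in $R$, and each has $W(Q)\beta^{-A(Q)}\le e^{O(L^3)}$. They contribute $O(L^{-C_1})$.

Since $L\ge2$, the total is at most $\omega$ when $C_1$ is large enough.
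\end{proof}

\section{Lower bound: Concatenation with spheres}\label{sec:lower}

The lower bound uses the standard concatenation of~\cite{DFJ,JvRW}. We check that it respects weights and isotopy classes.

\begin{lem}\label{concat}
There is a constant $c_0>0$ such that $s_{m+n+2}(\cT)\ge c_0\,s_m(\cT)\,s_n(0)$ for every isotopy class $\cT$ and all $m,n$.
\end{lem}

\begin{proof}
Let $\Sigma\in\cT$ have area $m$, and let $\Sigma'$ be a sphere of area $n$. Each bounds a union of cubes, so each has plaquettes in its leftmost and rightmost planes. Take the lexicographically first plaquette of $\Sigma$ in its rightmost plane, and that of $\Sigma'$ in its leftmost plane. Translate $\Sigma'$ so that these are the left and right faces of a unit cube. Replace them by the other four faces of the cube.

The result is a lattice surface of area $m+n+2$. Only the shapes at the eight vertices of the cube have changed, so its weight is at least $c_0W(\Sigma)W(\Sigma')$.

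A polyhedral sphere in $\R^3$ bounds a ball~\cite{Alex}. The union of the cube with the ball bounded by $\Sigma'$ is a ball that meets $\Sigma$ in one plaquette. The new surface is obtained by pushing that plaquette across this ball, so it belongs to $\cT$.

Finally, the plane through the middle of the cube is the only cutting plane $x=\text{const}$ with area $m+1$ on its left. Hence $\Sigma$ and $\Sigma'$ can be recovered up to translation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{beta}]
A column of $k$ cubes has boundary area $4k+2$. Attaching it to a $2\times2\times1$ slab gives area $16+4k$. So $s_n(0)>0$ for every even $n\ge14$. All spheres are isotopic~\cite{Alex}, so Lemma~\ref{concat} shows that $a_n=c_0s_{n-2}(0)$ is supermultiplicative. Also $a_n\le e^{O(n)}$. By Fekete's lemma, $a_n^{1/n}$ converges to its supremum $\beta\in(0,\infty)$, and $a_n\le\beta^n$.
\end{proof}

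\section{Proof of the main theorem}\label{sec:proof}

Theorem~\ref{insert} describes a surface by a collection of clean blocks, and Theorem~\ref{count} bounds the total weight of the possible blocks. We now combine them.

\begin{proof}[Proof of Theorem~\ref{main}]
Put
\[
K=\left\lfloor\Big(\tfrac15\log\tfrac n{g+1}\Big)^{1/4}\right\rfloor .
\]
If $K<44$ then $n/(g+1)$ is bounded, and~\eqref{upper} follows from $s_n(\le g)\le e^{O(n)}$. Assume that $K\ge44$.

For each translation class of surfaces with area $n$ and genus at most $g$, fix a representative $\Sigma$, a scale $t$ and blocks $T_B$ as in Theorem~\ref{insert}. There are $K^4$ possible values of $t$. Fix one, and consider only the surfaces assigned to it. Since $L\le K^22^{2K^4}$, we have $KL^3\le e^{5K^4}\le n/(g+1)$. Since $t\ge2^{K^4}$, we have $\log L\le t$. Thus
\begin{equation}\label{scales}
(g+1)L^3\le\frac nK,\qquad\frac{\log L}{\ell}\le\frac1K .
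\end{equation}

The cells that meet $\Sigma$ form a set that is connected through faces. There is an absolute constant $C_0\geq1$ such that at most $C_0^k$ such sets have $k$ cells, up to translation. The \emph{code} of $\Sigma$ consists of this set of cells, up to translation, together with a list of the components of $T_B$ for each cell $B$ in it. Each list is non-empty, and each component is recorded with its position in $B^+$. Since $T_B\cap B=\Sigma\cap B$, the code determines $\Sigma$ up to translation.

In what follows, $Q$ runs over the components listed in the code. By Theorem~\ref{insert}(ii)--(iv) and~\eqref{scales},
\[
\sum_Q\rho(Q)\le O\Big(\frac nK\Big)+L^2\Big(2g+\frac{12n}{KL^2}\Big)+L^3g+\Big(1+\frac{7n}\ell\Big)\log L=O\Big(\frac nK\Big).
\]
Every lattice vertex lies in exactly one cell, so $W(\Sigma)=\prod_BW(T_B\cap B)$. By Theorem~\ref{insert}(i) and~\eqref{wt},
\[
W(\Sigma)\beta^{-n}\le e^{O(n/K)}\prod_QW(Q)\beta^{-A(Q)} .
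\]
Let $C_1$ be given by Theorem~\ref{count} for $\omega=1/(4C_0)$, and put
\[
f(Q)=W(Q)\beta^{-A(Q)}e^{-C_1\rho(Q)}.
\]
The two estimates above give
\begin{equation}\label{one}
W(\Sigma)\le\beta^ne^{O(n/K)}\prod_Qf(Q).
\end{equation}
By Theorem~\ref{count}, the sum of $\prod_Qf(Q)$ over all possible codes is at most
\[
\sum_{k\ge1}C_0^k\Big(\sum_{r\ge1}\omega^r\Big)^k\le\sum_{k\ge1}2^{-k}=1 .
\]
Summing~\eqref{one} over $\Sigma$, and then over $t$, gives $s_n(\le g)\le K^4\beta^ne^{O(n/K)}$. As $K^4\le L\le n/K$, this proves~\eqref{upper}.

For the lower bound, let $\cT$ contain a lattice surface of area $m$. Lemma~\ref{concat} gives~\eqref{lower} with $d_\cT=m+2$ and $c_\cT=c_0s_m(\cT)$.

If $\cT$ has genus $g$, then $s_n(\cT)\le s_n(g)\le s_n(\le g)$. Every genus is realized, for example by the boundary of a flat plate of cubes with $g$ separated holes. So~\eqref{limit} follows from~\eqref{upper}, \eqref{lower} and Proposition~\ref{beta}.
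\end{proof}

\section{Knotted tori and the cost of handles}\label{sec:cons}

The first consequence is the analogue, for surfaces, of the exponential part of the Knot Entropy Conjecture.

\begin{cor}
For every tame knot-type $\mathcal K$, the lattice tori isotopic to the boundary of a tubular neighbourhood of $\mathcal K$ have growth constant $\beta$.
\end{cor}

\begin{proof}
Take a lattice polygon of type $\mathcal K$ and dilate it by a factor of $4$. The unit cubes that meet it form a tubular neighbourhood whose boundary is a lattice surface. Apply~\eqref{limit}.
\end{proof}

The bound~\eqref{upper} is uniform in the genus, so the number of handles may grow with the area.

\begin{cor}
If $g_n=o(n)$, then $s_n(\le g_n)^{1/n}\to\beta$.
\end{cor}

\begin{proof}
Use~\eqref{upper} and $s_n(\le g_n)\ge s_n(0)$.
\end{proof}

Finally, allow the genus to fluctuate and give each handle a fugacity $u>0$. By the Gauss--Bonnet theorem, this amounts to an energy proportional to the total Gaussian curvature. Define the free energy
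\[
\mathcal F(u)=\limsup_{n\to\infty}\frac1n\log\sum_{g\ge0}u^gs_n(g).
\]
The next result shows that it tends to the free energy of spheres as handles are suppressed.

\begin{cor}
For all sufficiently small $u>0$,
\[
0\le\mathcal F(u)-\log\beta\le C\big(\log\log(1/u)\big)^{-1/4}.
\]
\end{cor}

\begin{proof}
The term $g=0$ gives the first inequality. Choose $C_2>0$ such that $\sum_gs_n(g)\le\beta^ne^{C_2n}$ for all $n$. Put $\epsilon=C_2/\log(1/u)$, which is less than $1/2$ for small $u$. By~\eqref{upper}, the terms with $g+1\le\epsilon n$ sum to at most $\beta^n\exp\big(Cn(\log(1/\epsilon))^{-1/4}\big)$. The other terms sum to at most $u^{\epsilon n-1}\beta^ne^{C_2n}=\beta^n/u$. For small $u$ we have $\log(1/\epsilon)\ge\frac12\log\log(1/u)$, and the second inequality follows.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{main} shows that any fixed topology, and indeed any sublinear number of handles, leaves the entropy per plaquette of a closed lattice surface unchanged. The proof makes no assumption about what a typical surface looks like. Parts with small section curves are closed off by caps, and extended sheets are counted by reflection. This is why the argument applies at every bending rigidity.

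The power law in Conjecture~\ref{conj} remains open. It predicts an error of order $\log n$ in the exponent of~\eqref{upper}, whereas our pigeonhole choice of scale saves only a power of $\log n$ over the trivial bound. In~\cite{Beaton}, the matching power-law lower bound comes from a pattern theorem for unknots. The corresponding tool here would be a pattern theorem for spheres, which we do not have.

The method has two further limits. It counts different sheets separately, so it does not cover weights that depend on contacts between sheets or on the enclosed volume. In particular, it does not apply to the Ising cluster boundaries of~\cite{Dot}. It also uses the fact that a section curve lies in a plane and therefore bounds a disc. For surfaces in $\Z^4$ the section curves can be knotted, and a different way of closing the pieces would be needed.

\end{document}
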